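\documentclass[12pt, a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dt}{det}
\newcommand{\oF}{\mathfrak o}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathfrak R}
\newcommand{\RRs}{\mathfrak R_{\mathfrak s}}
\newcommand{\Lbar}{\overline{L}}

\title{A short construction of admissible unitary completions for $\GL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a $p$-adic field. We give a short proof of Pa\v{s}k\={u}nas' theorem on the existence of admissible unitary completions of locally $\Qp$-rational representations of $\GL_2(F)$ whose reduction contains a prescribed irreducible representation. The proof uses neither injective nor projective envelopes, and it includes the case $p=2$.
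\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$, a finite extension $F/\Qp$ and a uniformizer $\varpi$ of its valuation ring $\oF$. Put $G:=\GL_2(F)$, $K:=\GL_2(\oF)$, and regard $\varpi$ also as a scalar matrix. The coefficient field is a finite extension $L/\Qp$ containing all the conjugates of $F$. Its valuation ring is $A$, its residue field is $k$, and $\Lbar$ is an algebraic closure.

We write $\RRs$ for the Bernstein components of the category of smooth $\Lbar$-representations of $G$. An absolutely irreducible smooth $L$-representation $\tau$ of $K$ is \textit{typical} for $\RRs$, in the sense of \cite{henniart}, if $\RRs$ contains every irreducible smooth $\Lbar$-representation of $G$ in which $\tau\otimes_L\Lbar$ occurs. The \textit{$\Qp$-rational} representations of $G$ are
$$\bigotimes_{\nu:F\hookrightarrow L}(\Sym^{r_\nu}L^2\otimes\dt^{a_\nu})^{\nu},\qquad r_\nu\in\ZZ_{\ge0},\ a_\nu\in\ZZ,$$
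where $G$ acts on the factor indexed by $\nu$ through $\nu:G\to\GL_2(L)$. For odd $p$ the following is the main theorem of Pa\v{s}k\={u}nas' paper \cite[Thm 1.1]{comp}. We prove it for every $p$.

\begin{thm}\label{A}
Let $\tau$ be an absolutely irreducible smooth $L$-representation of $K$, typical for $\RRs$. Let $W$ be the twist of a $\Qp$-rational representation by a continuous character of $G$, and let $M\subset\tau\otimes_L W$ be a $K$-stable lattice. Let $\kappa$ be an admissible, absolutely irreducible smooth $k$-representation of $G$ on which $\varpi$ acts trivially. Assume that some irreducible smooth $k$-representation $\sigma$ of $K$ satisfies
\begin{itemize}
\item[(1)] $\Hom_K(\sigma,\kappa)\neq0$;
\item[(2)] $\sigma$ is a subquotient of $M\otimes_Ak$.
\end{itemize}
Then, over some finite extension $L'/L$ with valuation ring $A'$ and residue field $k'$, there are an absolutely irreducible smooth representation $\pi$ of $G$ with $\pi\otimes_{L'}\Lbar$ in $\RRs$, and an admissible unitary Banach space representation $E$ of $G$ with unit ball $E^0$, such that
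\begin{itemize}
\item[(i)] $\pi\otimes_{L'}W_{L'}$ embeds $G$-equivariantly into $E$ with dense image;
\item[(ii)] $\Hom_G(\kappa\otimes_kk',E^0\otimes_{A'}k')\neq0$.
\end{itemize}
\end{thm}

The proof in \cite{comp} starts from a theorem of Breuil and Pa\v{s}k\={u}nas \cite[Cor.~9.11]{bp}, which extends the action of $G$ on $\kappa$ to an injective envelope $\Omega$ of $\kappa|_K$. Then $\Omega$ is lifted to characteristic zero, by duality and the structure theory of projective modules over completed group algebras. The lift is shown to contain some $\pi\otimes W$, and (ii) holds because $\Omega$ is an essential extension of $\kappa$. A variant of the embedding theorem appears in \cite{ep}. In \cite[\S3]{blocks} the lifting is extended to $p=2$ under a splitting hypothesis. These arguments also rest on envelopes.

Our point is that the ambient representation need not be minimal. The proof has two steps.

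In \S\ref{lifting} we let $G$ act on the whole space $B=C(K,L^m)$ of continuous functions, for a suitable $m$, so that the reduction of the unit ball contains $\kappa$. Since $G/\varpi^{\ZZ}$ is an amalgam, this amounts to giving one involution. We write it down directly over $A$: it interchanges two summands, up to conjugation by a unipotent $2\times2$ matrix. This formula takes the place of both the embedding theorem and the lifting theorem.

In \S\ref{completions} Frobenius reciprocity gives a map $M\to B^0$ whose reduction meets $\kappa$. Its image generates a representation of finite length. We take the closures of the terms of a composition series, and stop at the first one whose reduction meets $\kappa$. Its quotient by the preceding closure is $E$. Allowing a subquotient here is what makes essential extensions unnecessary.

The proof relies on four general results, stated in \S\ref{notation}, which are also part of the background of \cite{comp}. It is aimed at Theorem \ref{A} alone: we do not lift a given $\Omega$, as \cite[Thm 6.1]{comp} does, and we do not revisit the applications to Galois representations in \cite[\S8]{comp}.

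Several ingredients are borrowed. The construction of representations by amalgamation comes from \cite{coeff}, \cite{bp}, \cite{comp}, and the use of the smooth vectors in $\Hom_L(W,B)$ comes from \cite[\S7]{comp}. Gluing free actions along an amalgam is classical \cite[II.2.6]{trees}. Sums of regular representations, viewed as injective envelopes, are glued in characteristic $p$ in \cite{koziol} and \cite{hkv} to construct supersingular representations. The unipotent matrix is the device familiar from Schanuel's lemma. A finite dimensional subspace whose reduction generates a given representation is used in \cite[\S3]{blocks}, and our last step is a d\'evissage in the spirit of \cite[Lemme 6.11]{ds}. The three lemmas below are standard; we include their proofs.

\section{Notation}\label{notation}

Let $K_1$ and $I$ be the subgroups of $K$ consisting of the matrices which are, respectively, the identity and upper triangular modulo $\varpi$. The matrix $\Pi:=\bigl(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\bigr)$ normalizes $I$ and satisfies $\Pi^2=\varpi$. Thus $i\mapsto i^{\Pi}:=\Pi i\Pi^{-1}$ is an involution of $I$.

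A bar over an $A$-module or an $A$-linear map denotes $\otimes_Ak$, and a field in a subscript denotes extension of scalars. For a profinite group $H$, we let $C(H,R)$ be the module of continuous functions $H\to R$, on which $H$ acts by right translation. The reduction of $C(H,A^n)$ is $C(H,k^n)$.

The norm of an $L$-Banach space $B$ always takes values in $|L|$, and $B^0$ is its unit ball. A \textit{unitary} representation is a continuous action on a Banach space by linear isometries. A unitary representation of $K$ or of $G$ is \textit{admissible} if its continuous dual is finitely generated over $L\otimes_AA[[K]]$. By \cite[\S3]{iw} this agrees with the definition in \cite{comp}.

We use the following results.
\begin{itemize}
\item[(R1)] The group $G/\varpi^{\ZZ}$ is the amalgam, along $I$, of $K$ and $I\rtimes\{1,\Pi\}$. This is \cite[I.4.1, Thm 6]{trees} applied to the barycentric subdivision of the tree of \cite[II.1]{trees}. Consequently, if $S$ is an $A$-linear endomorphism of an $A[K]$-module and
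\begin{equation}\label{rel}
S^2=1,\qquad Si=i^{\Pi}S\quad\text{for all }i\in I,
\end{equation}
then the action of $K$ extends to $G$, with $\varpi$ acting trivially and $\Pi$ acting by $S$.
\item[(R2)] The representation $C(K,L^m)$ of $K$ is admissible. Admissibility passes to closed invariant subspaces and to the quotients by them \cite[\S2 and Thm 3.5]{iw}.
\item[(R3)] A finitely generated admissible smooth representation of $G$ over $\Lbar\cong\mathbb C$ has finite length \cite[Thm 4.1]{bz}.
\item[(R4)] Every smooth $\Lbar$-representation of $G$ is a direct sum of subrepresentations, one in each Bernstein component. Each component is closed under subquotients \cite[\S2]{ber}.
\end{itemize}

\section{Banach space representations}

\begin{lem}\label{frob}
Let $Y$ be the unit ball of a unitary representation of a profinite group $H$, and let $U\subseteq\overline Y$ be an $H$-stable subspace. For every $H$-equivariant linear map $f:U\to C(H,k^n)$ there is an $H$-equivariant $A$-linear map $\phi:Y\to C(H,A^n)$ with $\overline\phi|_U=f$.
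\end{lem}
\begin{proof}
Extend $u\mapsto f(u)(1)$ to a linear map $\overline Y\to k^n$. This lifts to a continuous $A$-linear map $\ell:Y\to A^n$. Indeed, if $(e_\alpha)$ lifts a basis of $\overline Y$, then successive approximation writes each element of $Y$ uniquely as $\sum c_\alpha e_\alpha$ with $c_\alpha\in A$ tending to $0$, so the values $\ell(e_\alpha)$ may be prescribed freely. Put $\phi(y)(h):=\ell(hy)$. This map is $H$-equivariant, and for $u\in U$ we have $\overline\phi(u)(h)=f(hu)(1)=f(u)(h)$.
\end{proof}

\begin{lem}\label{exact}
Let $B'$ be a closed subspace of a Banach space $B$, and give $E:=B/B'$ the quotient norm. Then the sequence $0\to\overline{(B')^0}\to\overline{B^0}\to\overline{E^0}\to0$ is exact.
\end{lem}
\begin{proof}
Since $|L^\times|$ is discrete in $\mathbb R_{>0}$, the distance from any vector to $B'$ is attained. Hence $0\to(B')^0\to B^0\to E^0\to0$ is exact. It remains exact after reduction, because $E^0$ is torsion free.
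\end{proof}

\section{Lifting the action on $\kappa$}\label{lifting}

\begin{thm}\label{ambient}
Let $\kappa$ be an admissible smooth $k$-representation of $G$ on which $\varpi$ acts trivially. For some $m$, the action of $K$ on $B:=C(K,L^m)$, with the supremum norm, extends to a unitary representation of $G$ such that $\kappa$ embeds $G$-equivariantly into $\overline{B^0}$.
\end{thm}
\begin{proof}
As $\kappa^{K_1}$ is finite dimensional, some linear map $\lambda:\kappa\to k^n$ is injective on it. Put $X:=C(K,A^n)$ and define a $K$-equivariant map
$$j:\kappa\to\overline X,\qquad j(v)(g):=\lambda(gv).$$
Its kernel is a smooth $k$-representation of the pro-$p$ group $K_1$ without non-zero invariants. Hence $j$ is injective.

Let $g_1,\dots,g_d$ represent $K/I$. Restriction to the cosets $g_bI$ identifies $X|_I$ with $C(I,A^{nd})$. The operator $t$ on $X$ given by
$$(tx)(g_bi):=x(g_bi^{\Pi}),\qquad 1\le b\le d,\ i\in I,$$
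satisfies \eqref{rel}. It follows that $\overline t j\Pi:\kappa\to\overline X$ is $I$-equivariant. By Lemma \ref{frob}, with $H=I$, $Y=X$ and $U=j(\kappa)$, there is $a\in\End_{A[I]}(X)$ such that
$$\overline aj=\overline tj\Pi.$$
On $X\oplus X=C(K,A^{2n})$ consider the operators
$$u:=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad s:=\begin{pmatrix}0&t\\t&0\end{pmatrix},\qquad S:=u^{-1}su.$$
Since $s$ satisfies \eqref{rel} and $u$ commutes with $I$, the operator $S$ satisfies \eqref{rel}. By (R1) we get an $A$-linear action of $G$ on $X\oplus X$, and so an action by isometries on $B:=C(K,L^{2n})$. It is continuous, because the open subgroup $K$ acts continuously.

The injection $\iota:\kappa\to\overline X\oplus\overline X$, $v\mapsto(jv,0)$, is $K$-equivariant, and $\overline u\iota(v)=(jv,\overline tj\Pi v)$. As $t^2=1$ and $\Pi^2v=v$, we find
$$\overline s\,\overline u\iota(v)=(j\Pi v,\overline tjv)=\overline u\iota(\Pi v).$$
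Thus $\overline S\iota=\iota\Pi$. Since $K$ and $\Pi$ generate $G$, the map $\iota$ is $G$-equivariant.
\end{proof}

\section{Admissible completions}\label{completions}

Let $W$ be as in Theorem \ref{A}. The next lemma goes back to Prasad \cite{prasad}.

\begin{lem}\label{irr}
If $\pi$ is an irreducible smooth $L$-representation of $G$, then $\pi\otimes_LW$ is irreducible.
\end{lem}
\begin{proof}
Let $J$ be an open subgroup of $\SL_2(F)$; the twisting character is trivial on $J$. The span of the image of $J$ is a closed subalgebra of $\End_L(W)$. Differentiating, we see that it contains the image of $\mathfrak{sl}_2(F)\otimes_{\Qp}L=\prod_\nu\mathfrak{sl}_2(L)$. Each $\Sym^{r}L^2$ is absolutely irreducible under $\mathfrak{sl}_2(L)$, so this subalgebra is all of $\End_L(W)$.

Let $N\subseteq\pi\otimes W$ be a non-zero subrepresentation. Take $\sum v_b\otimes w_b\in N$, where $(w_b)$ is a basis of $W$ and $v_1\ne0$, and choose $J$ fixing all the $v_b$. For any $w\in W$, some element of $L[J]$ sends $w_1$ to $w$ and the other $w_b$ to $0$. Hence $v_1\otimes W\subseteq N$. The subspace $\{v\in\pi:v\otimes W\subseteq N\}$ is therefore non-zero. It is $G$-stable, so it equals $\pi$.
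\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $B=C(K,L^m)$ from Theorem \ref{ambient}, and view $\kappa$ as a subrepresentation of $\overline{B^0}=C(K,k^m)$. By (1) and (2) there are a $K$-stable subspace $U\subseteq\overline M$ and $K$-equivariant maps $U\twoheadrightarrow\sigma\hookrightarrow\kappa$. Lemma \ref{frob}, with $H=K$ and $Y=M$, gives a $K$-equivariant map $\phi:M\to B^0$ such that
\begin{equation}\label{meet}
\overline\phi(\overline M)\cap\kappa\neq0.
\end{equation}
Extend $\phi$ linearly to $\tau\otimes W\to B$.

Let $G$ act on $\Hom_L(W,B)$ by $(gf)(w)=g\,f(g^{-1}w)$, and let $V$ be the subrepresentation of smooth vectors. Evaluation $V\otimes W\to B$ is $G$-equivariant. If $J\subseteq K$ is an open subgroup and $f\in V^J$, then $f(w)(gh)=f(hw)(g)$ for $g\in K$ and $h\in J$. So $f$ is determined by the linear maps $W\to L^m$, $w\mapsto f(w)(g)$, where $g$ runs through representatives of the finite set $K/J$. Hence $V$ is admissible.

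The map $x\mapsto\phi(x\otimes\,\cdot\,)$ from $\tau$ to $\Hom_L(W,B)$ is $K$-equivariant, so it lands in $V$. Let $\rho\subseteq V$ be the $G$-subrepresentation generated by its image. We claim that $\rho_{\Lbar}$ lies in $\RRs$. By (R4), its summand in any component $\RR_{\mathfrak t}$ is also a quotient, and so is generated by an image of $\tau_{\Lbar}$. If this finitely generated summand is non-zero, it has an irreducible quotient, in which $\tau_{\Lbar}$ occurs. As $\tau$ is typical, $\mathfrak t=\mathfrak s$. This proves the claim.

By (R3), $\rho_{\Lbar}$ has a finite composition series. Its terms are generated by finitely many vectors, and these all lie in $\rho_{L'}$ for some finite extension $L'/L$. The series therefore descends to a chain
$$0=\rho_0\subset\rho_1\subset\dots\subset\rho_r=\rho_{L'}$$
whose successive quotients are absolutely irreducible and, after extension to $\Lbar$, lie in $\RRs$.

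Let $B_i$ be the closure of the image of $\rho_i\otimes_{L'}W_{L'}$ in $B_{L'}=C(K,(L')^m)$, and put $R_i:=B_i^0\otimes_{A'}k'$. By Lemma \ref{exact} we have a chain of $G$-representations
$$0=R_0\subseteq R_1\subseteq\dots\subseteq R_r\subseteq C(K,(k')^m).$$
Since $\phi(M)\subseteq B_r^0$, \eqref{meet} shows that $R_r\cap\kappa_{k'}\ne0$. Let $i\ge1$ be the least index with $R_i\cap\kappa_{k'}\neq0$, and set
$$\pi:=\rho_i/\rho_{i-1},\qquad E:=B_i/B_{i-1}.$$
With the quotient norm $E$ is a unitary representation of $G$, and it is admissible by (R2). The representation $\kappa_{k'}$ is irreducible, so it is contained in $R_i$, and it meets $R_{i-1}$ trivially. Lemma \ref{exact} now gives
$$\kappa_{k'}\hookrightarrow R_i/R_{i-1}\cong E^0\otimes_{A'}k',$$
which is (ii). In particular $E\neq0$. Evaluation induces a $G$-equivariant map $\pi\otimes_{L'}W_{L'}\to E$ with dense image. This map is non-zero, hence injective by Lemma \ref{irr} applied over $L'$. This is (i).
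\end{proof}

\begin{thebibliography}{99}
\bibitem{ber} J.~Bernstein, \textit{Le ``centre'' de Bernstein} (r\'edig\'e par P.~Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 1--32.
\bibitem{bz} J.~Bernstein and A.~Zelevinsky, \textit{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976), no.~3, 1--68.
\bibitem{bp} C.~Breuil and V.~Pa\v{s}k\={u}nas, \textit{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. 216 (2012).
\bibitem{ds} P.~Deligne and J.-P.~Serre, \textit{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 507--530.
\bibitem{ep} M.~Emerton and V.~Pa\v{s}k\={u}nas, \textit{On the effaceability of certain $\delta$-functors}, Ast\'erisque 331 (2010), 461--469.
\bibitem{henniart} G.~Henniart, \textit{Sur l'unicit\'e des types pour $\GL_2$}, appendix to a paper of C.~Breuil and A.~M\'ezard, Duke Math. J. 115 (2002), 205--310.
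\bibitem{hkv} F.~Herzig, K.~Kozio\l{} and M.-F.~Vign\'eras, \textit{On the existence of admissible supersingular representations of $p$-adic reductive groups}, arXiv:1905.00053.
\bibitem{koziol} K.~Kozio\l, \textit{Supersingular representations of rank $1$ groups}, arXiv:1808.08255.
\bibitem{coeff} V.~Pa\v{s}k\={u}nas, \textit{Coefficient systems and supersingular representations of $\GL_2(F)$}, M\'em. Soc. Math. Fr. 99 (2004).
\bibitem{comp} V.~Pa\v{s}k\={u}nas, \textit{Admissible unitary completions of locally $\Qp$-rational representations of $\GL_2(F)$}, arXiv:0805.1006.
\bibitem{blocks} V.~Pa\v{s}k\={u}nas, \textit{Blocks for mod $p$ representations of $\GL_2(\Qp)$}, arXiv:1104.5602.
\bibitem{prasad} D.~Prasad, \textit{Locally algebraic representations of $p$-adic groups}, appendix to a paper of P.~Schneider and J.~Teitelbaum, Represent. Theory 5 (2001), 111--128.
\bibitem{iw} P.~Schneider and J.~Teitelbaum, \textit{Banach space representations and Iwasawa theory}, Israel J. Math. 127 (2002), 359--380.
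\bibitem{trees} J.-P.~Serre, \textit{Trees}, Springer, 1980.
\end{thebibliography}

\end{document}
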